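\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\X}{\mathfrak X}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\SDiff}{\mathrm{SDiff}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}

\title{No complete system of Casimirs exists in 3D hydrodynamics and magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

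\begin{document}
\maketitle

\begin{abstract}
We prove that generic coadjoint orbits in 3D ideal hydrodynamics and magnetohydrodynamics cannot be classified by Casimirs. This remains true if an arbitrary meager set of fields is discarded, and if Casimirs are merely measurable and take values in countable graphs or other countable structures. The result holds on every closed three-manifold and in every class $C^k$, $1\le k\le\infty$. The obstruction is present at each smooth nondegenerate field with an elliptic closed line. For Anosov fields on rational homology spheres, in contrast, four numbers attached to each closed line determine the orbit.
\end{abstract}

\section{Introduction}

Let an ideal incompressible fluid fill a closed Riemannian manifold $M$. Its velocity $v$ obeys the Euler equation
$$
\partial_t v+\nabla_v v=-\nabla p\,,\qquad \dv v=0\,.
$$
The flow carries the vorticity $\omega=\curl v$, so a solution never leaves its coadjoint orbit of the group $\SDiff(M)$ of volume-preserving diffeomorphisms. Ideal magnetohydrodynamics (MHD) has the same structure, with a semidirect product in place of $\SDiff(M)$. Quantities constant on the orbits are called Casimirs. Arnold and Khesin \cite[Sections I.5 and I.9]{AK} raised the problem of describing the orbits by their invariants.

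In two dimensions the problem has a complete answer for generic orbits. They correspond to graphs equipped with a measure and a circulation function, and this yields a full list of Casimirs \cite{IKM,IK}. In three dimensions the classical Casimirs are the helicity and, in MHD, the magnetic helicity and the cross-helicity. Enciso, Peralta-Salas and Torres de Lizaur \cite{EPT} showed that a Casimir whose derivative has a continuous kernel is a function of helicity (see also \cite{Ku}). Khesin, Peralta-Salas and Yang proved the analogous statement for MHD \cite{KPY1} and for smooth fields \cite{KPY2}. Without this regularity there are many other Casimirs: periods and multipliers of closed field lines, entropy, the Ruelle invariant. Cardona, Chaidez and Torres de Lizaur \cite{CCT} used such invariants to show that orbits of nonvanishing fields are nowhere $C^1$-dense in the level sets of helicity. This leaves the classification problem itself: can \emph{some} list of Casimirs, however irregular, separate generic orbits, as it does in two dimensions?

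In this paper we show that the answer is no, both for the Euler equation and for MHD. Fix any residual set of fields and any measurable Casimir on it, with numbers, labelled graphs or other countable structures as values. We find in that set a continuum of fields on which the Casimir, and all continuous Casimirs, agree. Yet no bi-Lipschitz homeomorphism maps the lines of one of these fields onto those of another. In particular no motion with Lipschitz velocity, even a compressible one, joins two of them. The fields are conjugate by homeomorphisms that are H\"older of every exponent less than one, so the Lipschitz threshold is sharp for these examples.

The mechanism is three-dimensional. Near an elliptic closed line, a field is symmetric to high order under twists of the surrounding tori. Consider three closed lines that wind around these tori in homology classes $e_1$, $e_2$ and $e_1+e_2$. For one relative position the three lines almost meet at a common point, and for the opposite position they stay much farther apart. A twist of the middle line passes from one position to the other while hardly changing the field. Twisting at infinitely many scales gives an infinite-dimensional family of fields, to which we apply Hjorth's turbulence theorem \cite{Hj}.

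Impossibility theorems of this type are known elsewhere in dynamics. Foreman and Weiss \cite{FW} proved one for generic measure-preserving transformations. For diffeomorphisms, Foreman and Gorodetski \cite{FG} and Kunde \cite{Kun} ruled out complete numerical invariants, and Peng \cite{Pe} ruled out countable structures for topological conjugacy. The proofs in \cite{FG,Kun,Pe} use specially constructed maps, and so say nothing about residual sets. Our infinite products of conjugacies follow the method of Anosov and Katok \cite{AnK}. Twists accumulating at a point were used by M\"uller and Spaeth \cite{MS} to build particular Hamiltonian flows that are topologically but not $C^1$ conjugate.

Section~\ref{sec:set} fixes the setting and states the results. Section~\ref{sec:proof} proves the main theorem in four steps. The appendix, Section~\ref{sec:app}, contains two lemmas on multipliers and the classification in the Anosov case.

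\section{Geometric settings}\label{sec:set}

\subsection{Phase spaces and the coadjoint action}

Throughout, $M$ is a closed connected oriented Riemannian three-manifold with volume form $\mu$. A vector field $B$ is \emph{exact} if $i_B\mu$ is an exact form. We write $\X^k$ for the space of exact $C^k$ fields, that is, the $C^k$ closure of the smooth ones. The MHD equations for the vorticity $\omega$ and the magnetic field $B$ are
$$
\partial_t\omega=[\omega,v]+[B,\curl B]\,,\qquad \partial_tB=[B,v]\,.
$$
Fix $1\le k\le\infty$. We treat two group actions at once.
\begin{itemize}
\item \emph{Hydrodynamics.} The group $G=\SDiff(M)$ acts on $\cP=\X^k$ by push-forward. To keep one notation, we denote the vorticity by $B$ in this case.
\item \emph{MHD.} The group $G=\SDiff(M)\ltimes\X^\infty$ acts on $\cP=\X^{k-1}\times\X^k$ by
$$
(\varphi,A)\cdot(\omega,B)=\big(\varphi_*\omega+[\varphi_*B,A],\ \varphi_*B\big)\,.
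$$
\end{itemize}
The second formula is the coadjoint action written in terms of vector fields, as in \cite{KPY1}. We give $\omega$ one derivative less than $B$ because the bracket loses one. Points $x\in\cP$ are called \emph{states}, and $B$ is \emph{the field of $x$}. In the hydrodynamic case all references to $\omega$ and $A$ are to be ignored.

With the $C^\infty$ topology $G$ is a Polish group, and its action is linear and jointly continuous. Let $d$ be the $C^k$ distance on $\cP$ (the $C^{k-1}\times C^k$ distance for MHD). For $k=\infty$ put $d(x,y)=\sum_m2^{-m}\min(1,\|x-y\|_{C^m})$. To measure distances in $M$ we embed it in a Euclidean space as a set of diameter at most $1$. The H\"older norms $\|\cdot\|_\kappa$ of maps defined on $M$ then increase with the exponent $\kappa$.

\subsection{Closed field lines and Casimirs}

The \emph{multipliers} of a closed line $\gamma$ of $B$ are the two eigenvalues of its linearized return map. Their product is $1$, and we denote the larger modulus by $\lambda(\gamma)$. The line is \emph{hyperbolic} if $\lambda(\gamma)>1$, and \emph{elliptic} if the multipliers $e^{\pm2\pi i\alpha}$ are not real. An elliptic line of a smooth field is \emph{twisting} if $\alpha$ is irrational and the first Birkhoff coefficient of the return map is nonzero. A field has \emph{simple spectrum} if distinct hyperbolic closed lines have distinct values of $\lambda$.

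Let $\cU\subset\cP$ be the open set of states whose field has an elliptic closed line. It is nonempty, since one can support such a field in a solid torus inside a ball.

\begin{definition}
A smooth state is \emph{nondegenerate} if its field has a twisting line and simple spectrum, and no closed line has multiplier $1$.
\end{definition}

Apart from the existence of an elliptic line, these are conditions of Kupka--Smale type. They involve no Diophantine or Liouville assumption.

We now make precise what is allowed as a Casimir. A \emph{countable structure} is the set $\mathbb N$ together with a fixed countable list of relations. Such structures form a Polish space, and two of them are isomorphic ($\cong$) if they differ by a permutation of $\mathbb N$. Sequences of real numbers, unordered countable sets of numbers, countable groups, and countable graphs labelled by numbers or measures can all be coded in this way. In particular so can the invariants of \cite{IKM,IK}.

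\begin{definition}
A \emph{Casimir} on a set $\cR\subset\cP$ is a Baire measurable (for instance, Borel) map $F$ from $\cR$ to a space of countable structures, such that $F(x)\cong F(x')$ whenever $x,x'\in\cR$ lie on the same $G$-orbit. It is \emph{complete} if the converse also holds.
\end{definition}

Countably many Casimirs can be combined into one, so it suffices to consider a single $F$.

\subsection{The main theorem}

\begin{definition}\label{def:twins}
Two states with fields $B$ and $B'$ are \emph{twins} if the following hold.
\begin{enumerate}
\item[(a)] Their $G$-orbits have the same closure in $\cP$.
\item[(b)] The flows of $B$ and $B'$ are conjugate by a volume-preserving homeomorphism that preserves the multipliers of all closed lines. This homeomorphism and its inverse are H\"older of every exponent less than $1$.
\item[(c)] No bi-Lipschitz homeomorphism of $M$ maps the lines of $B$ onto the lines of $B'$.
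\end{enumerate}
\end{definition}

By (c), twins lie on different orbits. By (a), every continuous or semicontinuous invariant function takes the same value at both. This applies to the helicities and to the infimum of the energy over the orbit.

\begin{theorem}\label{thm:main}
Let $1\le k\le\infty$, let $\cR\subset\cU$ be a nonmeager set with the Baire property, and let $F$ be a Casimir on $\cR$. Then $\cR$ contains a Cantor set of pairwise twins on which all values of $F$ are isomorphic.
\end{theorem}

\begin{corollary}\label{cor}
For every $M$ and $k$, no residual subset of $\cP$ carries a complete Casimir. If $M=S^3$ and $k=1$, then no nonmeager subset of $\cP$ with the Baire property carries one.
\end{corollary}

The phenomenon is not an artifact of Baire category. It occurs at every nondegenerate state.

\begin{theorem}\label{thm:every}
Let $k=\infty$, let $x$ be a nondegenerate state, and let $F$ be a Borel Casimir on the closure $\overline{Gx}$ of its orbit. Then every neighborhood of $x$ in $\overline{Gx}$ contains a Cantor set of pairwise twins on which all values of $F$ are isomorphic. All of them, with at most one exception, are twins of $x$. In particular, the orbit of $x$ is not closed.
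\end{theorem}

Some hypothesis such as ellipticity is needed. For a hyperbolic closed line $\gamma$ of a state $(\omega,B)$, let $T(\gamma)$ be its period, and let $T'(\gamma)$ be the derivative at $\varepsilon=0$ of the period of its continuation for $B+\varepsilon\omega$. If $H^1(M;\R)=0$, the circulation $\oint_\gamma u$, where $du=i_\omega\mu$, is also well defined.

\begin{proposition}\label{prop:anosov}
Let $k=\infty$ and $H^1(M;\R)=0$. Two MHD states with Anosov magnetic fields lie on the same orbit if and only if some orientation-preserving homeomorphism matches their oriented field lines so that corresponding closed lines have equal $T$, $\lambda$, $\oint u$ and $T'$.
\end{proposition}

\begin{remark}
If $H^1(M;\R)=0$, the fields that are Anosov or have an elliptic line are $C^1$-dense \cite{AB}. We do not know whether they are $C^\infty$-dense. We make no claim about real-analytic fields, or about classification up to homeomorphisms.
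\end{remark}

\begin{remark}
The proofs of Theorems \ref{thm:main} and \ref{thm:every} use only flows of exact fields and limits of their products. So $\SDiff(M)$ may be replaced there by any closed subgroup containing these flows, such as its identity component.
\end{remark}

\section{Proof of the main theorem}\label{sec:proof}

\textbf{Step 1:} We begin with a Birkhoff normal form for states. Near a closed line $\gamma$ we use coordinates $(z,s)\in\mathbb C\times\R/\Z$ with $\gamma=\{z=0\}$. We write $z=|z|e^{2\pi i\theta}$ and $r=\pi|z|^2$, and we require $\mu=dr\wedge d\theta\wedge ds$. A field is \emph{symmetric} if it has the form $a_1(r)\partial_\theta+a_2(r)\partial_s$. A divergence-free field near $\gamma$ that is invariant under translations of $(\theta,s)$ is symmetric, because its $r$-component is constant and vanishes on $\gamma$.

\begin{lemma}\label{lem:nf}
Let $(\omega,B)$ be smooth, and let $\gamma$ be an elliptic closed line of $B$ with $\alpha$ irrational. For every $l$ there are coordinates as above, a field $A\in\X^\infty$, and symmetric fields $\bar B,\bar\omega$ such that
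$$
B=\bar B+O(|z|^l)\,,\qquad \omega-[B,A]=\bar\omega+O(|z|^l)\,.
$$
If $B$ is already symmetric near $\gamma$ in some such coordinates, they can be kept.
\end{lemma}

\begin{proof}
Expand fields in Taylor series in $z$. Say that a field has degree $j\ge-1$ if its $z$-components are homogeneous of degree $j+1$ in $z$ and its $s$-component is homogeneous of degree $j$. Degrees add under brackets. The homogeneous parts of a divergence-free field are divergence-free.

Take $s$ proportional to time along $\gamma$, and take an area-preserving normal frame in which the linearized flow is a uniform rotation. The volume density then equals $1$ on $\gamma$. We make it $1$ everywhere by replacing $\operatorname{Re}z$ with the integral of the density with respect to $\operatorname{Re}z$. Now the lowest part of $B$ is $B_0=c(\partial_s+\alpha\partial_\theta)$, of degree $0$, where $c>0$. So far the irrationality of $\alpha$ has not been used.

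Decompose fields of degree $j$ into Fourier modes $(m,n)$ under translations of $(\theta,s)$. Only finitely many $m$ occur, and $[B_0,\cdot]$ acts on a mode as multiplication by $2\pi ic(m\alpha+n)$. These numbers are bounded away from zero for $(m,n)\ne(0,0)$. So every divergence-free field of degree $j$ with zero average equals $[B_0,W]$ for a smooth divergence-free $W$ of degree $j$.

For $j=1,\dots,l$ in turn, apply this to the degree $j$ part of $B$ minus its average, and pull back by the time-one map of $W$. This preserves $\mu$, makes the degree $j$ part symmetric, and leaves lower degrees unchanged. We obtain the formula for $B$.

Next, $[B,W]$ equals $[B_0,W]$ plus terms of higher degree. So we can remove the non-symmetric terms of $\omega$ in degrees $-1,0,\dots,l$ successively, by subtracting $[B,A]$ with $A$ a sum of such fields $W$. The closed form $i_A\mu$ is exact on the solid torus. Cutting off a primitive extends $A$ to an element of $\X^\infty$.
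\end{proof}

We write $\bar B=\Omega(r)\big(\nu(r)\partial_\theta+\partial_s\big)$, so that $\Omega(0)>0$ and $\nu(0)=\alpha$. For $l\ge4$ the line is twisting exactly when $\beta:=\nu'(0)$ is nonzero.

\medskip
\noindent\textbf{Step 2:} We construct motions that hardly change a state but greatly change the relative position of its closed lines. For a triple $\gamma=(\gamma^1,\gamma^2,\gamma^3)$ of nonempty compact subsets of $M$, put
$$
\Delta(\gamma)=\min\big\{\operatorname{diam}\{\xi_1,\xi_2,\xi_3\}:\ \xi_i\in\gamma^i\big\}\,.
$$
This quantity is continuous in the Hausdorff distance and positive for disjoint sets. A map with Lipschitz constant $N$ increases it at most $N$ times.

For $v,A\in\X^\infty$, let $\varphi^t$ be the flow of $v$, and consider the one-parameter subgroup
\begin{equation}\label{eq:g}
g(t)=(\id,A)\,(\varphi^t,0)\,(\id,A)^{-1}
\end{equation}
of $G$. It acts on the field of a state by $\varphi^t_*$.

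\begin{definition}\label{def:UL}
For an integer $L\ge2$, let $\cU_L$ be the set of states $x$ for which there are $v,A\in\X^\infty$, a triple $\gamma$ of distinct hyperbolic closed lines of the field of $x$, and $t',t''\in(-1/L,1/L)$ such that
\begin{gather}
d(g(t)x,x)<1/L\quad\text{and}\quad\|\varphi^t-\id\|_{1-1/L}<1/L\qquad\text{for }|t|\le L\,,\label{eq:small}\\
\Delta(\varphi^{t''}\gamma)>L\,\Delta(\varphi^{t'}\gamma)\,.\label{eq:large}
\end{gather}
\end{definition}

Hyperbolic lines persist under $C^1$-small perturbations. So these conditions are open in $(x,v,A)$, and $\cU_L$ is open.

\begin{proposition}\label{prop:key}
The set $\cU_L$ contains every nondegenerate state, and $\cU_L\cap\cU$ is dense in $\cU$.
\end{proposition}

\begin{proof}
In parts (i)--(iii), $x$ is any smooth state with a twisting line. We use the coordinates and the field $A$ of Lemma~\ref{lem:nf}, with an order $l\ge10$ that will be fixed in (ii) in terms of $L$ and $k$ only. There are two further parameters, a large constant $\Lambda$ and an integer $Q$. Put
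$$
\sigma=(\Lambda/Q)^{1/2}\,.
$$
Positive constants $c,C$ are independent of $\Lambda$ and $Q$. The symbols $O$ and $o$ refer to $Q\to\infty$ with $\Lambda$ fixed.

\smallskip
(i) \emph{Three resonances.} If $\Lambda\ge4/|\beta|$ and $Q$ is large, the interval $\nu([\sigma^2,2\sigma^2])$ has length at least $2/Q$. So it contains two consecutive Farey fractions $p/q$ and $p'/q'$ of order $Q$. We label them so that $q\le q'\le Q<q+q'$, and recall that $|pq'-p'q|=1$. Set
$$
(p_1,q_1)=(p',q')\,,\qquad(p_2,q_2)=(p+p',q+q')\,,\qquad(p_3,q_3)=(p_1+p_2,q_1+q_2)\,.
$$
Any two of these vectors form a basis of $\Z^2$, and $Q/2<q_i\le3Q$. Define $r_i\in[\sigma^2,2\sigma^2]$ by $\nu(r_i)=p_i/q_i$. Since $|p_i/q_i-p_j/q_j|=1/(q_iq_j)$,
\begin{equation}\label{eq:gap}
cQ^{-2}\le|r_i-r_j|\le CQ^{-2}\qquad(i\ne j)\,.
\end{equation}
The functions $\psi_i=q_i\theta-p_is$, with values in $\R/\Z$, satisfy
\begin{equation}\label{eq:triad}
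\psi_3=\psi_1+\psi_2\,.
\end{equation}

\smallskip
(ii) \emph{The twist.} With $c$ as in \eqref{eq:gap}, fix a smooth function $\chi$ supported in $(-c/2,c/2)$, equal to $1$ near $0$, and with zero integral. Let
$$
v=\zeta(r)\,\partial_\theta\,,\qquad\zeta(r)=q_3^{-1}\chi\big(Q^2(r-r_3)\big)\,.
$$
The form $i_v\mu=-\zeta\,dr\wedge ds$ has a compactly supported primitive, so $v\in\X^\infty$. Its flow is $\varphi^t(z,s)=(e^{2\pi it\zeta(r)}z,s)$. We claim that \eqref{eq:small} holds for $|t|\le2L^2$ once $Q$ is large.

The map $\varphi^t$ moves points by $O(\sigma/Q)$. Its Lipschitz constant is $O(1+\sigma^2Q)=O(1)$. By interpolation, $\|\varphi^t-\id\|_{1-1/L}\to0$.

Put $x'=(\id,A)^{-1}x=(\omega-[B,A],B)$, so that $g(t)x-x=(\id,A)(\varphi^t_*x'-x')$. There is $m$, depending only on $L$ and $k$, such that it suffices to show $\varphi^t_*x'-x'\to0$ in $C^m$. The twist preserves symmetric fields, so only the remainders in Lemma~\ref{lem:nf} contribute. It is supported in $\{|z|\le C\sigma\}$, where their derivatives up to order $m$ are $O(\sigma^{l-m})$. Also $\|\varphi^{\pm t}\|_{C^{m+1}}=O(Q^{2m+2})$. By the chain rule,
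$$
\|\varphi^t_*x'-x'\|_{C^m}=O(Q^{N}\sigma^{l-m})\,,
$$
where $N$ depends only on $m$. This tends to zero if we fix $l>m+2N$. The claim follows.

\smallskip
(iii) \emph{The effect on three curves.} Suppose that for each large $Q$ we have closed curves $\gamma^1,\gamma^2,\gamma^3$ such that $\gamma^i$ is parametrized by $s\in\R/q_i\Z$ and satisfies, uniformly in $s$,
\begin{equation}\label{eq:model}
r=r_i+o(Q^{-2})\,,\qquad\theta=\frac{p_is+c_i+o(1)}{q_i}
\end{equation}
for some constant $c_i$. Then $\varphi^t$ fixes $\gamma^1$ and $\gamma^2$, and replaces $c_3$ with $c_3+t$. Choose $t_0\in[0,1)$ with $c_3+t_0\equiv c_1+c_2\pmod1$.

The map $(\psi_1,\psi_2)$ is an automorphism of the torus. So there is a point $(\theta_0,s_0)$ where $\psi_1=c_1$ and $\psi_2=c_2$. By \eqref{eq:triad}, $\psi_3=c_3+t_0$ there. Each set $\{\psi_i=\mathrm{const}\}$ is a single circle, so each curve $\varphi^{t_0}\gamma^i$ contains a point with $s=s_0$ and $\theta=\theta_0+o(1/Q)$. By \eqref{eq:gap}, the values of $|z|$ at these three points differ by at most $CQ^{-2}/\sigma$. Therefore
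$$
\Delta(\varphi^{t_0}\gamma)\le\frac{C}{\sigma Q^2}+o\Big(\frac\sigma Q\Big)\le\frac{2C\sigma}{\Lambda Q}\,.
$$

Now take any points $\xi_i\in\varphi^{t_0+1/2}\gamma^i$. By \eqref{eq:triad}, modulo $1$ we have
$$
\sum_{i=1,2}\big(\psi_i(\xi_3)-\psi_i(\xi_i)\big)=\psi_3(\xi_3)-\psi_1(\xi_1)-\psi_2(\xi_2)=\tfrac12+o(1)\,.
$$
On the region $\sigma^2/2\le r\le3\sigma^2$ the functions $\psi_i$ have Lipschitz constant at most $CQ/\sigma$. Hence
$$
\Delta(\varphi^{t_0+1/2}\gamma)\ge\frac{c\,\sigma}{Q}\,.
$$
Fix $\Lambda$ so large that the ratio of the two bounds exceeds $L$, and replace $v$ with $2Lv$. For large $Q$, conditions \eqref{eq:small} and \eqref{eq:large} then hold with $t'=t_0/(2L)$ and $t''=(t_0+\frac12)/(2L)$. It remains to make the curves $\gamma^i$ hyperbolic closed lines. They are distinct by \eqref{eq:gap} and \eqref{eq:model}.

\smallskip
(iv) \emph{Nondegenerate states.} We use Birkhoff's classical argument. Fix $i$ and write $(p,q)=(p_i,q_i)$. Where $r$ is comparable to $\sigma^2$, the field lines satisfy
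$$
d\theta/ds=\nu(r)+E_1\,,\qquad dr/ds=E_2\,,
$$
where $E_1,E_2$ and their first derivatives in $(r,\theta)$ are $O(\sigma^{l-3})$. Introduce the real variables $\psi=q\theta-ps$, $\rho=q^2(r-r_i)$ and $\tau=s/q$. Then
$$
d\psi/d\tau=q^2\big(\nu(r_i+\rho/q^2)-\nu(r_i)\big)+q^2E_1\,,\qquad d\rho/d\tau=q^3E_2\,.
$$
Since $l\ge10$, the right-hand side tends to $(\beta\rho,0)$ in the $C^1$ norm on $\{|\rho|\le2\}$, uniformly in $\tau$. So the time-one map $\Pi=(\Pi_1,\Pi_2)$ on $\{|\rho|\le1\}$ is
$$
\Pi(\psi,\rho)=(\psi+\beta\rho,\rho)+o(1)\quad\text{in }C^1.
$$
With $\psi$ taken modulo $q$, it is the $q$-th iterate of the return map to the disc $\{s=0\}$.

The equation $\Pi_1(\psi,\rho)=\psi$ defines a smooth closed curve $\rho=\eta(\psi)=o(1)$. Its image is a graph $\rho=\eta(\psi)+e(\psi)$. The two curves are joined by a cylinder of field lines, so they enclose the same flux of $B$. Hence $e$ has a zero. Zeros of $e$ are fixed points of $\Pi$. They give closed lines, traversed once because $p$ and $q$ are coprime.

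At such a point $D\Pi-I$ maps $(1,\eta')$ to $(0,e')$, and $\det D\Pi=1$. Thus
$$
2-\operatorname{tr}D\Pi=\det(D\Pi-I)=-e'\,\partial_\rho\Pi_1\,.
$$
If $x$ is nondegenerate, the left side is nonzero, so all zeros of $e$ are simple. Since $e$ is periodic, $e'$ takes both signs at its zeros. As $\partial_\rho\Pi_1=\beta+o(1)$, one of the fixed points has trace greater than $2$. Along the corresponding hyperbolic line, $\rho=o(1)$ and $\psi$ is constant up to $o(1)$. This is \eqref{eq:model}, so $x\in\cU_L$.

\smallskip
(v) \emph{Density.} Take any state in $\cU$. We make several arbitrarily small perturbations. First make the state smooth; the elliptic line persists. In the coordinates from the beginning of the proof of Lemma~\ref{lem:nf}, add to $B$ a field $\varepsilon\chi_0(r)\partial_\theta$, where $\chi_0$ is a cutoff equal to $1$ near $0$. This field is exact, and we choose $\varepsilon$ so that $\alpha$ becomes irrational.

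Apply Lemma~\ref{lem:nf} with a large order $l'$. By the radial homotopy formula, $i_{B-\bar B}\,\mu=d\vartheta$ near the line, with $\vartheta=O(|z|^{l'+1})$. Subtract $d(\chi_0(r/\delta^2)\vartheta)$ from $i_B\mu$. This changes $B$ by $O(\delta^{l'-j})$ in $C^j$, and makes it symmetric near the line. Adding $\varepsilon r\chi_0(r)\partial_\theta$ if necessary, we also get $\beta\ne0$.

Now apply (i)--(iii) to this state and to the curves $\gamma^i=\{r=r_i,\ \psi_i=0\}$. Fix $Q$ so large that \eqref{eq:small} and \eqref{eq:large} hold. Let $\chi_i(r)$ be cutoffs equal to $1$ near $r_i$, with small disjoint supports. Add to $i_B\mu$ the exact form
$$
\varepsilon\,d\Big(\sum_{i=1}^3\chi_i(r)\cos(2\pi\psi_i)\,ds\Big)\,.
$$
Near $\gamma^i$ the new flow satisfies
$$
\dot r=-2\pi\varepsilon q_i\sin(2\pi\psi_i)\,,\qquad\dot\psi_i=\Omega(r)\big(q_i\nu(r)-p_i\big)\,.
$$
If $\varepsilon\beta<0$, the point $(r_i,0)$ is a saddle of this planar system, so $\gamma^i$ is a hyperbolic closed line. The curves have not moved, so \eqref{eq:large} still holds. For small $\varepsilon$ so does \eqref{eq:small}, and the perturbed state lies in $\cU_L$.
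\end{proof}

\medskip
\noindent\textbf{Step 3:} We now compose infinitely many twists. Let $c_0$ be the Banach space of real sequences tending to zero, with the supremum norm. Fix a countable dense set $D$ of pairs $(v,A)$. Let $\Gamma\subset G$ be the countable group generated by the elements \eqref{eq:g} with $(v,A)\in D$ and $t$ rational.

\begin{proposition}\label{prop:family}
Let $x\in\bigcap_L\cU_L$, and let its field $B$ have simple spectrum. Then there are a continuous map $a\mapsto x_a$ from $c_0$ to $\cP$, with $x_0=x$, and numbers $w_n\ge n$, with the following properties.
\begin{enumerate}
\item[(1)] If $a$ is rational and finitely supported, then $x_a\in\Gamma x$.
\item[(2)] If $w_nb_n\to0$, then $x_{a+b}\in Gx_a$ for every $a$.
\item[(3)] Any two states $x_a,x_b$ satisfy (a) and (b) of Definition~\ref{def:twins}.
\item[(4)] For $(a,b)$ in a residual subset of $c_0\times c_0$, the states $x_a,x_b$ are twins.
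\end{enumerate}
\end{proposition}

\begin{proof}
We choose integers $L_n$ inductively. For each $n$ we then take $g_n(t)$, $\varphi_n^t$, $\gamma_n$, $t_n'$, $t_n''$ as in Definition~\ref{def:UL} with $L=L_n$, and with $(v,A)\in D$. Write
$$
g_n^a=g_1(a_1)\cdots g_n(a_n)\,,\qquad\Psi_n^a=\varphi_1^{a_1}\circ\cdots\circ\varphi_n^{a_n}\,.
$$
By \eqref{eq:large} and continuity, there is $\eta_n>0$ such that
\begin{equation}\label{eq:robust}
\Delta(\varphi_n^{b_n}\gamma'')>L_n\,\Delta(\varphi_n^{a_n}\gamma')
\end{equation}
whenever $|a_n-t_n'|<\eta_n$, $|b_n-t_n''|<\eta_n$, and the triples $\gamma',\gamma''$ are within Hausdorff distance $\eta_n$ of $\gamma_n$.

Suppose the first $n-1$ stages are done. The elements $g^a_{n-1}$ with $\|a\|\le n$ form a compact set. Let $N_n\ge1$ bound the Lipschitz constants of the corresponding maps $(\Psi^a_{n-1})^{\pm1}$. Choose $L_n$ so large that
\begin{equation}\label{eq:Ln}
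L_n\ge nN_n^2\,,\qquad L_n\ge2^n/\eta_j\quad(j<n)\,,
\end{equation}
and so large that \eqref{eq:small} implies, for $\|a\|\le n$,
\begin{equation}\label{eq:cauchy}
d(g_n^ax,\,g_{n-1}^ax)\le2^{-n}\,,\qquad\big\|(\Psi_n^a)^{\pm1}-(\Psi_{n-1}^a)^{\pm1}\big\|_{1-1/n}\le2^{-n}\,.
\end{equation}
The first bound can be achieved because a compact subset of $G$ acts equicontinuously at $x$. For the second, we use that $\|\Psi\circ\varphi-\Psi\|_\kappa$ and $\|\varphi\circ\Psi-\Psi\|_\kappa$ are at most a constant times $\|\varphi-\id\|_\kappa$, with a constant controlled by the $C^2$ norm of $\Psi$.

By \eqref{eq:cauchy}, the limit $x_a=\lim g_n^ax$ exists uniformly on bounded subsets of $c_0$. So it is continuous in $a$, and (1) is clear. Denote the field of $x_a$ by $B_a$.

\smallskip
\emph{Proof of (2).} Let $d_G$ be a complete metric on $G$. Put
$$
\hat g_n=g_n^{a+b}(g_n^a)^{-1}=g_{n-1}^{a+b}\,g_n(b_n)\,(g_{n-1}^a)^{-1}\,.
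$$
This equals $\hat g_{n-1}$ when $b_n=0$. By compactness, there is $w_n\ge n$ such that $d_G(\hat g_n,\hat g_{n-1})\le2^{-n}$ whenever $\|a\|,\|a+b\|\le n$ and $|b_n|\le1/w_n$. If $w_nb_n\to0$, these conditions hold for all large $n$. Then $\hat g_n$ converges to some $\hat g\in G$, and $x_{a+b}=\lim\hat g_ng_n^ax=\hat g\,x_a$.

\smallskip
\emph{Proof of (3).} It suffices to compare $x_a$ with $x$. By construction $x_a\in\overline{Gx}$. Let $a^{(n)}$ be $a$ with its first $n$ entries replaced by zeros. Then $(g_n^a)^{-1}x_a=x_{a^{(n)}}\to x$, because $a^{(n)}\to0$ in $c_0$. This proves (a).

By \eqref{eq:cauchy}, the maps $\Psi_n^a$ and their inverses converge in every H\"older norm of exponent less than $1$. The limit $\Psi^a$ is a volume-preserving homeomorphism. Since $(\Psi_n^a)_*B\to B_a$ in $C^1$, the corresponding flows converge in $C^1$, and $\Psi^a$ conjugates the flow of $B$ to that of $B_a$.

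Let $\xi$ be a point of period $T$ for $B$. The derivative at $\Psi_n^a(\xi)$ of the time-$T$ map of $(\Psi^a_n)_*B$ has a characteristic polynomial independent of $n$. In the limit, $\Psi^a(\xi)$ has the same multipliers for $B_a$ as $\xi$ has for $B$. This proves (b).

\smallskip
\emph{Proof of (4).} Consider the pairs $(a,b)$ such that
\begin{equation}\label{eq:good}
|a_n-t_n'|<\eta_n\quad\text{and}\quad|b_n-t_n''|<\eta_n
\end{equation}
for infinitely many $n$. Since $t_n',t_n''\to0$, they form a dense $G_\delta$ subset of $c_0\times c_0$. Take such a pair, and an index $n\ge\max(\|a\|,\|b\|)$ satisfying \eqref{eq:good}.

Write $\Psi^a=\Psi^a_{n-1}\circ\varphi_n^{a_n}\circ S^a$. The tail $S^a$ moves points by at most $\sum_{j>n}1/L_j<\eta_n$, and the same holds for $b$. So \eqref{eq:robust} and \eqref{eq:Ln} give
\begin{equation}\label{eq:ratio}
\Delta(\Psi^b\gamma_n)\ge N_n^{-2}L_n\,\Delta(\Psi^a\gamma_n)\ge n\,\Delta(\Psi^a\gamma_n)>0\,.
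\end{equation}

Suppose that a bi-Lipschitz homeomorphism $h$ maps the lines of $B_a$ onto those of $B_b$. By Lemma~\ref{lem:lip} in the appendix, $h$ preserves $\lambda$. By (b), the field $B_b$ has simple spectrum and $\lambda(\Psi^a\gamma_n^i)=\lambda(\Psi^b\gamma_n^i)>1$. Hence $h(\Psi^a\gamma_n^i)=\Psi^b\gamma_n^i$ for all $n$ and $i$. Then \eqref{eq:ratio} shows that the Lipschitz constant of $h$ is at least $n$ for infinitely many $n$, a contradiction.
\end{proof}

\medskip
\noindent\textbf{Step 4:} It remains to show that a Casimir is generically constant on this family. A continuous action of a Polish group on a Polish space is \emph{turbulent} if all orbits are dense and meager, and all local orbits are somewhere dense. Here a local orbit of a point consists of the points reachable from it by finitely many steps from a given neighborhood of the identity, without leaving a given neighborhood of the point.

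We use Hjorth's theorem \cite[Theorem 3.18]{Hj}: \emph{for a turbulent action, a Baire measurable map into countable structures that takes isomorphic values along each orbit maps some residual set into one isomorphism class.}

Let $Y=\{b:\ w_nb_n\to0\}\subset c_0$. It is a separable Banach space with the norm $\sup_nw_n|b_n|$.

\begin{lemma}\label{lem:hj}
Let $\cW\subset c_0$ be open and nonempty, and let $\cE\subset\cW$ be Borel and residual in $\cW$. Let $f$ be a Borel map from $\cE$ to countable structures such that $f(a)\cong f(a')$ whenever $a-a'\in Y$. Then $f$ maps a residual subset of $\cW$ into one isomorphism class.
\end{lemma}

\begin{proof}
The group $Y$ acts on $c_0$ by translations. The orbits are dense, since $Y$ contains all finitely supported sequences. They are meager, since $Y$ is covered by the closed nowhere dense sets $\{b:|b_n|\le j/n\text{ for all }n\}$, $j\ge1$. By subdividing segments, we see that a local orbit of $a$ in a convex open set contains all points of $a+Y$ in that set. So the action is turbulent.

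The set $\cE+Y$ is analytic and invariant. It is residual, because countably many translates of $\cW$ by elements of $Y$ cover $c_0$. The Jankov--von Neumann theorem \cite[18.1]{Ke} gives a Baire measurable map $y:\cE+Y\to Y$ with $a+y(a)\in\cE$. Put $\tilde f(a)=f(a+y(a))$ on $\cE+Y$, and let $\tilde f$ be constant elsewhere. Hjorth's theorem applies to $\tilde f$, and $\tilde f(a)\cong f(a)$ on $\cE$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are a nonempty open set $\cV\subset\cU$ and a dense $G_\delta$ subset $\cR_0$ of $\cV$ such that $\cR_0\subset\cR$ and $F|_{\cR_0}$ is continuous \cite[8.26, 8.38]{Ke}. Then $\cR_1=\cR_0\cup(\cP\setminus\overline{\cV})$ is a dense $G_\delta$ subset of $\cP$.

By Proposition~\ref{prop:key}, Lemma~\ref{lem:simple} in the appendix, and the Baire theorem, there is a state $x\in\cV\cap\bigcap_L\cU_L$ whose field has simple spectrum and such that $\Gamma x\subset\cR_1$. Apply Proposition~\ref{prop:family} to it, and put
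$$
\cW=\{a:\ x_a\in\cV\}\,,\qquad\cE=\{a:\ x_a\in\cR_0\}\,.
$$
The set $\cW$ is an open neighborhood of $0$, and $\cE$ is a $G_\delta$ subset of it. By (1), $\cE$ contains every rational finitely supported point of $\cW$. So it is residual in $\cW$.

By (2), Lemma~\ref{lem:hj} applies to $f(a)=F(x_a)$. We get a set $\cE'\subset\cE$, residual in $\cW$, on which all values of $f$ are isomorphic. By (4), the pairs $(a,b)\in\cE'\times\cE'$ for which $x_a$ and $x_b$ are twins form a residual subset of $\cW\times\cW$. Mycielski's theorem \cite[19.1]{Ke} gives a Cantor set all of whose pairs of distinct points lie in this subset. The map $a\mapsto x_a$ is continuous and injective on it, and its image is the required set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:every}]
By Proposition~\ref{prop:key}, we may apply Proposition~\ref{prop:family} to $x$ itself. Repeat the last paragraph, taking for $\cE=\cW$ a neighborhood of $0$ that is mapped into the given neighborhood of $x$. All the resulting states satisfy (a) and (b) relative to $x$. If two of them failed (c) relative to $x$, they would fail it relative to each other.
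\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The first claim follows because $\cU$ is open and nonempty. For the second, Ara\'ujo and Bessa \cite[Theorem B]{AB} proved that every non-Anosov $C^1$ divergence-free field on a closed three-manifold is a $C^1$ limit of divergence-free fields with an elliptic closed line. On $S^3$ all divergence-free fields are exact, and there are no Anosov flows \cite{PT}. So $\cU$ is open and dense, and every nonmeager set meets it in a nonmeager set.
\end{proof}

\section{Appendix: invariants of closed field lines}\label{sec:app}

\subsection{Two lemmas on multipliers}

\begin{lemma}\label{lem:lip}
Let $B,B'\in\X^1$, and let $h$ be a bi-Lipschitz homeomorphism that maps the lines of $B$ onto those of $B'$. Then $\lambda(h\gamma)=\lambda(\gamma)$ for every closed line $\gamma$ of $B$.
\end{lemma}

\begin{proof}
The line $h\gamma$ is a circle, so it is closed. Take transversal discs at $\xi\in\gamma$ and at $h(\xi)$. A line meets a flow box in countably many segments, so a connected piece of a line inside the box lies in one segment. Thus $h$ preserves the local foliations by field lines.

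Composing $h$ with the projection along a flow box gives a Lipschitz germ between the transversals. Its inverse is obtained from $h^{-1}$ in the same way. This bi-Lipschitz germ conjugates the return map $\Pi$ of $\gamma$ to that of $h\gamma$, or to its inverse. Now
$$
\|D\Pi^n(\xi)\|=\limsup_{\xi'\to\xi}\frac{|\Pi^n(\xi')-\xi|}{|\xi'-\xi|}\,,
$$
and the conjugacy changes the right side by a factor bounded independently of $n$. Taking $n$-th roots shows that the spectral radii agree. Passing to the inverse does not change the spectral radius, since the determinant is $1$.
\end{proof}

\begin{lemma}\label{lem:simple}
The fields with simple spectrum form a residual subset of $\X^k$.
\end{lemma}

\begin{proof}
Each hyperbolic closed line has a continuation $B\mapsto\gamma(B)$, defined on an open set of fields, along which $\gamma(B)$ and $\lambda(\gamma(B))$ vary continuously. Consider the triples $(B,\xi,T)$ with $\xi$ on a hyperbolic closed line of $B$ of period $T$. They form a separable metric space, and each triple has a neighborhood accounted for by one continuation. So countably many continuations account for all hyperbolic closed lines of all fields.

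Take two of them. The set where both are defined and $\gamma_1(B)\ne\gamma_2(B)$ is open. In it, the equation $\lambda(\gamma_1(B))=\lambda(\gamma_2(B))$ defines a relatively closed set. It suffices to show that this set has no interior. If it had, the interior would contain a smooth field $B$.

Choose a small flow box around a point of $\gamma_1(B)$, disjoint from $\gamma_2(B)$, in which $B=\partial_s$ and $\mu=dy_1\wedge dy_2\wedge ds$. Let $\gamma_1(B)$ meet it in the $s$-axis, and let the $y$-axes be the eigendirections of the return map. Add to $i_B\mu$ the form $\varepsilon\,d(\chi\,y_1y_2\,ds)$, where $\chi\ge0$ is a cutoff that is independent of $y$ near the axis and not identically zero there. Both lines survive and $\lambda(\gamma_2)$ is unchanged. The multipliers of $\gamma_1$ are multiplied by $\exp(\pm\varepsilon\int\chi\,ds)$. This is a contradiction.
\end{proof}

\subsection{Anosov fields}

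A volume-preserving Anosov flow on $M$ is transitive. We use three classical facts about smooth transitive Anosov flows.
\begin{enumerate}
\item[(A)] A homeomorphism that matches the oriented lines of two such flows and preserves periods can be deformed along the lines to a conjugacy \cite[Theorem 19.2.9]{KH}.
\item[(B)] In dimension three, a conjugacy that preserves the Lyapunov exponents of closed lines is a smooth diffeomorphism \cite{LM}.
\item[(C)] A smooth function with zero integral over every closed line is the derivative along the flow of a smooth function \cite{LMM}.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:anosov}]
The four numbers are clearly invariant under $\SDiff(M)$. The last two are linear in $\omega$, and we check that they vanish for $\omega=[B,A]$. If $i_A\mu=d\vartheta$, then $u=L_B\vartheta$ is a primitive of $i_{[B,A]}\mu$, and it has zero integral over closed lines. Also, for any smooth field $Z$, the bracket $[B,Z]$ is tangent to a family of fields conjugate to $B$, so it does not change periods to first order. This proves necessity.

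Conversely, (A) and (B) give a smooth orientation-preserving conjugacy. It pulls $\mu$ back to an invariant volume form of the same total volume, which equals $\mu$ by transitivity. So we may assume that the two magnetic fields are equal to $B$, with each line matched to itself. Let $\omega$ now denote the difference of the two vorticities. Then $\oint_\gamma u=0$ and $T'(\gamma)=0$ for all closed lines. We must write $\omega=[B,A]$ with $A\in\X^\infty$.

By (C), $u(B)=df_1(B)$ for a smooth function $f_1$. Since $B$ has no zeros, $u-df_1=i_Bi_Z\mu$ for a smooth field $Z$. Taking the exterior derivative gives
$$
\omega=[B,Z]-(\dv Z)\,B\,.
$$
The first term does not contribute to $T'$, and the second is a change of time. Hence $T'(\gamma)=\int_\gamma\dv Z\,dt$. By (C) again, $\dv Z=df_2(B)$ for a smooth function $f_2$. The field $A=Z-f_2B$ is divergence-free, and so exact, because $H^2(M;\R)=0$. Finally, $[B,A]=[B,Z]-df_2(B)\,B=\omega$.
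\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AnK} D.V. Anosov, A.B. Katok, New examples in smooth ergodic theory. Ergodic diffeomorphisms. Trans. Moscow Math. Soc. 23 (1970), 1--35.

\bibitem{AB} V. Ara\'ujo, M. Bessa, Dominated splitting and zero volume for incompressible three flows. Nonlinearity 21 (2008), 1637--1653.

\bibitem{AK} V.I. Arnold, B.A. Khesin, \emph{Topological Methods in Hydrodynamics}. Springer, 1998.

\bibitem{CCT} R. Cardona, J. Chaidez, F. Torres de Lizaur, On dynamical invariants of coadjoint orbits of 3D volume-preserving diffeomorphisms. arXiv:2510.12606.

\bibitem{EPT} A. Enciso, D. Peralta-Salas, F. Torres de Lizaur, Helicity is the only integral invariant of volume-preserving transformations. Proc. Natl. Acad. Sci. USA 113 (2016), 2035--2040.

\bibitem{FG} M. Foreman, A. Gorodetski, Anti-classification results for smooth dynamical systems. arXiv:2206.09322.

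\bibitem{FW} M. Foreman, B. Weiss, An anti-classification theorem for ergodic measure preserving transformations. J. Eur. Math. Soc. 6 (2004), 277--292.

\bibitem{Hj} G. Hjorth, \emph{Classification and Orbit Equivalence Relations}. Amer. Math. Soc., 2000.

\bibitem{IK} A. Izosimov, B. Khesin, Classification of Casimirs in 2D hydrodynamics. Mosc. Math. J. 17 (2017), 699--716.

\bibitem{IKM} A. Izosimov, B. Khesin, M. Mousavi, Coadjoint orbits of symplectic diffeomorphisms of surfaces and ideal hydrodynamics. Ann. Inst. Fourier 66 (2016), 2385--2433.

\bibitem{KH} A. Katok, B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}. Cambridge Univ. Press, 1995.

\bibitem{Ke} A.S. Kechris, \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{KPY1} B. Khesin, D. Peralta-Salas, C. Yang, A basis of Casimirs in 3D magnetohydrodynamics. arXiv preprint, January 2019.

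\bibitem{KPY2} B. Khesin, D. Peralta-Salas, C. Yang, The helicity uniqueness conjecture in 3D hydrodynamics. Trans. Amer. Math. Soc. 375 (2022), 909--924.

\bibitem{Ku} E.A. Kudryavtseva, Helicity is the only invariant of incompressible flows whose derivative is continuous in the $C^1$ topology. Math. Notes 99 (2016), 611--615.

\bibitem{Kun} P. Kunde, There is no complete numerical invariant for smooth conjugacy of circle diffeomorphisms. arXiv:2209.02137.

\bibitem{LMM} R. de la Llave, J.M. Marco, R. Moriy\'on, Canonical perturbation theory of Anosov systems and regularity results for the Liv\v{s}ic cohomology equation. Ann. of Math. 123 (1986), 537--611.

\bibitem{LM} R. de la Llave, R. Moriy\'on, Invariants for smooth conjugacy of hyperbolic dynamical systems IV. Comm. Math. Phys. 116 (1988), 185--192.

\bibitem{MS} S. M\"uller, P. Spaeth, Helicity of vector fields preserving a regular contact form and topologically conjugate smooth dynamical systems. Ergodic Theory Dynam. Systems 33 (2013), 1550--1583.

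\bibitem{Pe} B. Peng, Anti-classification results for conjugacy of diffeomorphisms on manifolds. arXiv:2505.09491.

\bibitem{PT} J.F. Plante, W.P. Thurston, Anosov flows and the fundamental group. Topology 11 (1972), 147--150.

\end{thebibliography}

\end{document}
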